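\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sat}{sat}

\title{Locally Optimal Cuts in Logarithmic Time\\ for Degree at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut is locally optimal if every node has at least half of its neighbors on the other side. Sequential local search finds such a cut easily, but its distributed complexity has remained open even in cubic graphs. In the deterministic \LOCAL model, the known bounds are $\Omega(\log n)$ [Balliu, Hirvonen, Lenzen, Olivetti, Suomela, SIROCCO'19] and $\widetilde O(\log^8 n)$ [Balliu et al., 2025].

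We close this gap for all graphs of maximum degree at most four by giving a deterministic $O(\log n)$-round algorithm. We also give a randomized $\poly(\log\log n)$-round algorithm for these graphs, where the previous bound was $O(\log^6 n)$.

The main ingredient is an optimal algorithm for a relaxation, on graphs of arbitrary degree. For every constant $\alpha<1/6$, we compute in $O(\log n)$ deterministic rounds a cut in which every node has at least an $\alpha$-fraction of its neighbors on the other side. The previous bound for this problem was $\widetilde O(\log^2 n)$ [Chang, Dolatabadi, 2026]. Our algorithm uses no network decomposition. It takes all of its partial solutions from a constant number of fixed labelings, so that overlapping partial solutions can be merged without breaking symmetry between them.
\end{abstract}

\section{Introduction}

Label each node of a graph with $+1$ or $-1$, and call an edge \emph{cut} if its endpoints have different labels. The labeling is a \emph{locally optimal cut} if at least half of the edges at every node are cut. Flipping a node that violates this condition increases the number of cut edges, so a solution always exists. This argument does not give a fast distributed algorithm: each flip can force another one, and such a chain can have linear length already in graphs of maximum degree $3$~\cite{BBD}.

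On bounded-degree graphs the problem is a locally checkable labeling~\cite{NS}, and one of the simplest whose complexity is unknown. Balliu, Hirvonen, Lenzen, Olivetti, and Suomela~\cite{BHL} showed that it requires $\Omega(\log n)$ rounds deterministically and $\Omega(\log\log n)$ rounds with randomness. No sublinear algorithm was known, even for cubic graphs, until Balliu et al.~\cite{BBD} obtained $O(\log^6 n)$ randomized and $\widetilde O(\log^8 n)$ deterministic rounds for constant degree.\footnote{Throughout, $\widetilde O$ hides $\poly(\log\log n)$ factors.} They left the polynomial gap in the deterministic setting and the exponential gap in the randomized setting as open questions. For maximum degree at most four, we close the first gap and reduce the second to a polynomial one.

\paragraph{Model of computation.}
We work in the \LOCAL model~\cite{Linial}. The input is a simple $n$-node graph $G$ of maximum degree $\Delta$, which is also the communication network. Nodes know $n$ and $\Delta$ and have distinct $O(\log n)$-bit identifiers. They exchange messages of unbounded size with their neighbors in synchronous rounds, and each node outputs its own label. Randomized algorithms must succeed with high probability (w.h.p.), that is, with probability $1-1/\poly(n)$.

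\paragraph{Merging partial solutions.}
Suppose that every node should have an $\alpha$-fraction of its edges cut. Call a set of labeled nodes a \emph{core} if each of its nodes meets this requirement using only edges inside the set. A core stays correct however the rest of the graph is labeled.

The difficulty is that cores found by different nodes may overlap and disagree. The earlier algorithms~\cite{BBD,CD} avoid such conflicts by working in disjoint clusters, and they need $\Theta(\log n)$ successive clusterings. We instead draw all cores from a constant number of global labelings that are fixed in advance. Cores taken from the same labeling never disagree, and their union is again a core.

\paragraph{Local Core Theorem.}
To find cores quickly, we need them to have small radius. The following simple statement provides such cores wherever a labeling cuts enough edges. The \emph{volume} $\vol(X)$ of a node set $X$ is the sum of its degrees. The formal version, for signed multigraphs, is Theorem~\ref{thm:core}.

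\smallskip
\noindent\textsc{Local Core Theorem} (informal).
\emph{If a labeling cuts more than $(1+\eps)\alpha\vol(X)$ edges inside a node set $X$, then $X$ contains a nonempty core of that labeling within a ball of radius $O(\eps^{-1}\log n)$.}
\smallskip

We use it in the contrapositive: once all local cores of our labelings have been removed, the remaining graph is sparse.

\subsection{Our Contributions: Main results}

\subsubsection{Locally Optimal Cuts}

Our main result is the following theorem.

\begin{theorem}\label{thm:main}
For every constant $\Delta$, a labeling in which each node $v$ has at least $\min\{2,\lceil \deg(v)/2\rceil\}$ cut edges can be computed on $n$-node graphs of maximum degree $\Delta$
\begin{enumerate}
\item[(a)] deterministically in $O(\log n)$ rounds, and
\item[(b)] w.h.p.\ in $\poly(\log\log n)$ rounds.
\end{enumerate}
\end{theorem}

If $\deg(v)\le 4$, then the requirement at $v$ is exactly local optimality. Together with the lower bounds of~\cite{BHL}, restated as Theorem~\ref{thm:lower}, this gives the following.

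\begin{corollary}\label{cor:optimal}
For $\Delta\in\{3,4\}$, the deterministic complexity of locally optimal cut on graphs of maximum degree $\Delta$ is $\Theta(\log n)$. The randomized complexity is $\Omega(\log\log n)$ and at most $\poly(\log\log n)$.
\end{corollary}

In particular, randomness gives an exponential speedup for these degrees. We do not improve the bounds for locally optimal cuts when $\Delta\ge5$.

\subsubsection{Locally Balanced Cuts}

Following Chang and Dolatabadi~\cite{CD}, we call a cut \emph{$\alpha$-locally balanced} if every node $v$ has at least $\alpha\deg(v)$ cut edges. For constant $0<\alpha<1/4$, they placed the deterministic complexity of this problem between $\Omega(\log n)$ and $\widetilde O(\log^2 n)$.

\begin{theorem}\label{thm:balanced}
For every $0<\eps<1/6$, a $(1/6-\eps)$-locally balanced cut of any $n$-node graph can be computed deterministically in $O(\eps^{-3}\log n)$ rounds.
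\end{theorem}

The runtime does not depend on $\Delta$. Hence the deterministic complexity is $\Theta(\log n)$ for every constant $0<\alpha<1/6$. The range $1/6\le\alpha<1/4$ remains open.

\subsubsection{Implications}

\paragraph{Partial and defective colorings.}
A \emph{$k$-partial $2$-coloring} is a labeling in which every node has at least $k$ cut edges. In a $d$-regular graph, this is the same as a $2$-coloring with defect at most $d-k$. The case $k=1$ is weak $2$-coloring, which takes $O(\log^* n)$ rounds. For $k\ge2$, the lower bound $\Omega(\log n)$ holds however large the constant $d$ is~\cite{BHL}. We match it in the following cases.

\begin{corollary}\label{cor:partial}
Let $k$ and $d$ be constants such that either $k=2$ and $d\ge3$, or $k\ge3$ and $d\ge 6k-5$. The deterministic complexity of $k$-partial $2$-coloring on $d$-regular graphs is $\Theta(\log n)$.
\end{corollary}

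For $k=2$ this covers every possible degree, since for $d=2$ the problem asks for a proper $2$-coloring of cycles.

\subsection{Our Technique in a Nutshell}

\subsubsection{Locally Balanced Cuts}

We compute a defective coloring with $O(\eps^{-2})$ colors and derive from it $O(\eps^{-2})$ labelings, which we call \emph{patterns}. Every properly colored edge is cut in exactly half of the patterns. Therefore, for \emph{every} node set $X$, some pattern cuts almost half of the edges inside $X$.

We go through the patterns one at a time. For each of them, we permanently label the union of all local cores among the nodes that are still unlabeled. By the Local Core Theorem, every set $X$ of nodes that survive all patterns spans at most about $2\alpha\vol(X)$ edges. In other words, the nodes of $X$ have on average at most about a $4\alpha$-fraction of their edges inside $X$.

A node can label itself by a majority vote once a $2\alpha$-fraction of its edges lead to labeled nodes. If $4\alpha<1-2\alpha$, then such nodes always make up a constant fraction of the unlabeled volume, and $O(\log n)$ rounds of voting finish the graph. This inequality is the source of the constant $1/6$.

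\subsubsection{Locally Optimal Cuts}

In a cubic graph, Theorem~\ref{thm:balanced} guarantees only one cut edge per node, while we need two. We bridge the difference in three steps.

First, we partition the graph into clusters of constant size and label each of them properly along a spanning subgraph. A cluster that contains a selected short even cycle or a selected node of degree at most two needs no outside help. We show that every other cluster has many neighboring clusters.

Second, we decide which clusters to flip as a whole, so that each cluster of the latter kind has two cut edges leaving it. This is a balanced cut problem on a signed multigraph of large degree, and it is the only step that takes more than $O(\log^* n)$ rounds.

Third, we run local search from the leaves of each cluster inwards. A node that flips loses only the edge to its parent, and the roots have enough cut edges of their own. Thus no chain of flips leaves its cluster.

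\subsection{Comparison to Related Work}

Table~\ref{tab:results} summarizes the bounds.

\paragraph{Locally optimal cuts.}
The algorithm of~\cite{BBD} applies to all local potential problems and to all degrees. It repeats a randomized low-diameter clustering $O(\log n)$ times and optimizes inside the clusters. Theorem~\ref{thm:main} is less general, as it relies on a flip destroying at most one cut edge. For unbounded degree, \cite{BBD} proves a lower bound of $\Omega(\min\{\Delta,\sqrt n\})$, so Theorem~\ref{thm:balanced} cannot extend to $\alpha=1/2$.

\paragraph{Locally balanced cuts.}
Chang and Dolatabadi~\cite{CD} build $O(\log n)$ layers of clusters in which every clustered node keeps almost half of its remaining neighbors inside its cluster. They then compute a locally optimal cut in each cluster. Their deterministic construction adapts the network decomposition of~\cite{GG}. Their ratio $1/4-\eps$ is better than ours, and our runtime is optimal. The peeling in our proof of Theorem~\ref{thm:core} is a counting argument of the same kind as their trimming step.

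\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Problem} & \textbf{Deterministic} & \textbf{Randomized} & \textbf{Reference}\\
\hline\hline
Locally optimal cut, $\Delta\in\{3,4\}$ & $\Omega(\log n)$ & $\Omega(\log\log n)$ & \cite{BHL}\\
 & $\widetilde O(\log^8 n)$ & $O(\log^6 n)$ & \cite{BBD}\\
 & $O(\log n)$ & $\poly(\log\log n)$ & \textbf{this paper}\\
\hline\hline
$\alpha$-locally balanced cut, $\alpha>0$ & $\Omega(\log n)$ & $\Omega(\log\log n)$ & \cite{BHL}\\
\hfill $\alpha<1/4$ & $\widetilde O(\log^2 n)$ & $O(\log^2 n)$ & \cite{CD}\\
\hfill $\alpha<1/6$ & $O(\log n)$ & $O(\log n)$ & \textbf{this paper}\\
\hline
\end{tabular}
\caption{Round complexities in the \LOCAL model. In the lower half, $\alpha$ is a constant and the degree is arbitrary.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

\paragraph{Self-sufficient subgraphs.}
Brandt, Maus, Narayanan, Schager, and Uitto~\cite{BMNSU} solve hypergraph sinkless orientation by finding self-sufficient subgraphs of logarithmic diameter, through ball growing and peeling, and combining them without coordination. We use this technique. In their setting, one local solution may overwrite another. For cuts, overwriting a node can invalidate its neighbors, and the patterns are our way around this.

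\paragraph{Other tools.}
Ball growing goes back to Awerbuch~\cite{Awerbuch}. The patterns form a standard pairwise independent sample space, as used in derandomization by Luby~\cite{Luby}. Our voting rounds follow the layering of sparse graphs by Barenboim and Elkin~\cite{BE}. Processing a graph inwards toward flexible subgraphs such as even cycles is familiar from distributed $\Delta$-coloring~\cite{PS,BBN1}. Contracting constant-size clusters to obtain an instance of larger degree also appears in~\cite{BMNSU,BBN2}.

\paragraph{Unfriendly partitions.}
In infinite graphs, locally optimal cuts are called unfriendly partitions. Their measurable and Borel versions are studied in~\cite{CT,PG}. We use no results from this line of work.

\subsection{Outline of the rest of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:core} proves the Local Core Theorem. Section~\ref{sec:balanced} proves Theorem~\ref{thm:balanced}. Section~\ref{sec:optimal} proves Theorem~\ref{thm:main} and the two corollaries.

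\section{Preliminaries}\label{sec:prelim}

\paragraph{Signed multigraphs.}
A \emph{signed multigraph} $H$ is a loopless multigraph in which each edge $e$ has a sign $\sigma(e)\in\{\pm1\}$. A labeling $x\colon V(H)\to\{\pm1\}$ \emph{satisfies} an edge $e$ between $u$ and $v$ if $x(u)x(v)=\sigma(e)$. We regard an ordinary graph as a signed graph with all signs equal to $-1$, so that its satisfied edges are its cut edges.

\paragraph{Notation.}
Edges are always counted with multiplicity. For $X\subseteq V(H)$, let $\vol(X)=\sum_{v\in X}\deg(v)$, with degrees taken in $H$. Let $e(X)$ be the number of edges with both endpoints in $X$, and let $\sat_x(X)$ be the number of these that $x$ satisfies. The set of nodes within distance $i$ of $z$ in $H$ is $B_i(z)$.

\paragraph{Known results.}
On graphs of constant maximum degree $\Delta$, a maximal independent set (MIS) and a proper $(\Delta+1)$-coloring can be computed in $O(\log^* n)$ rounds~\cite{Linial,GPS}. We also use the next three results. The first is the weighted version of defective coloring, with multiplicities as weights.

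\begin{lemma}[Defective coloring~\cite{Kuhn,KS}]\label{lem:defective}
For every $0<\eps<1/6$, the nodes of an $n$-node loopless multigraph can be colored deterministically in $O(\log^* n)$ rounds with $O(\eps^{-2})$ colors so that each node $v$ is incident to at most $\eps\deg(v)$ monochromatic edges.
\end{lemma}

\begin{theorem}[Distributed Lov\'asz Local Lemma~\cite{FG,RG}; see also~\cite{GHMN}]\label{thm:lll}
There is an absolute constant $c$ such that the following holds for every constant $d\ge1$. Consider at most $n$ events over independent random variables, where each event has probability at most $p$ and shares variables with at most $d$ other events. If $p(ed)^c<1$, then an assignment avoiding all events can be computed w.h.p.\ in $\poly(\log\log n)$ rounds on the dependency graph.
\end{theorem}

\begin{theorem}[Lower bound~\cite{BHL}]\label{thm:lower}
For every constant $d\ge3$, computing a $2$-partial $2$-coloring of $d$-regular graphs requires $\Omega(\log n)$ deterministic rounds and $\Omega(\log\log n)$ randomized rounds.
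\end{theorem}

As noted in~\cite{CD}, the same bounds hold for $\alpha$-locally balanced cuts for every constant $\alpha>0$, by choosing $d>1/\alpha$.

\section{The Local Core Theorem}\label{sec:core}

Throughout this section, $H$ is a signed multigraph without isolated nodes, and $M\ge2$ is an upper bound on $\vol(V(H))$. We fix $\alpha,\eps>0$ and set $\rho=\lceil\log_{1+\eps}M\rceil$.

\begin{definition}[Core]
Let $x$ be a labeling of $H$. A set $Y\subseteq V(H)$ is an \emph{$x$-core} if every $v\in Y$ is incident to at least $\alpha\deg(v)$ edges that are satisfied by $x$ and have their other endpoint in $Y$. A set is \emph{local} if it is contained in $B_\rho(z)$ for some node $z$.
\end{definition}

Any union of $x$-cores is an $x$-core, and any subset of a local set is local.

\begin{theorem}[Local Core Theorem]\label{thm:core}
If $X\subseteq V(H)$ contains no nonempty local $x$-core, then
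\[
\sat_x(X)\le(1+\eps)\,\alpha\vol(X).
\]
\end{theorem}

\begin{proof}
We first show by induction on $|Y|$ that
\begin{equation}\label{eq:local}
\sat_x(Y)\le\alpha\vol(Y)\qquad\text{for every local set } Y\subseteq X.
\end{equation}
This is trivial for $Y=\emptyset$. A nonempty local set $Y\subseteq X$ is not an $x$-core, so some $v\in Y$ has fewer than $\alpha\deg(v)$ satisfied edges into $Y$. Hence $\sat_x(Y)\le\alpha\deg(v)+\sat_x(Y\setminus\{v\})$, and the induction hypothesis gives~\eqref{eq:local}.

We now prove the theorem by induction on $|X|$. The empty set is again trivial. Otherwise, pick $z\in X$ and let $Y_i=X\cap B_i(z)$. There is an index $0\le i<\rho$ with
\[
\vol(Y_{i+1})\le(1+\eps)\vol(Y_i),
\]
since otherwise $\vol(Y_\rho)>(1+\eps)^\rho\deg(z)\ge M$. An edge inside $X$ with an endpoint in $Y_i$ lies inside the local set $Y_{i+1}$. Every other edge inside $X$ lies inside $X\setminus Y_i$. By~\eqref{eq:local} and the induction hypothesis for $X\setminus Y_i$,
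\[
\sat_x(X)\le\sat_x(Y_{i+1})+\sat_x(X\setminus Y_i)
\le(1+\eps)\alpha\vol(Y_i)+(1+\eps)\alpha\vol(X\setminus Y_i).
\]
The right-hand side equals $(1+\eps)\alpha\vol(X)$.
\end{proof}

\section{Locally Balanced Cuts}\label{sec:balanced}

Theorem~\ref{thm:balanced} is a special case of the following statement, which we need in full in Section~\ref{sec:optimal}.

\begin{theorem}\label{thm:signed}
Let $0<\eps<1/6$ and $\alpha=1/6-\eps$. On any signed multigraph $H$ with at most $n$ nodes and $\poly(n)$ edges, a labeling in which every node $v$ has at least $\alpha\deg(v)$ satisfied edges can be computed deterministically in $O(\eps^{-3}\log n)$ rounds.
\end{theorem}

Isolated nodes may take any label, so we assume that there are none. We use the definitions of Section~\ref{sec:core} with these values of $\alpha$ and $\eps$, and with a bound $M=\poly(n)$ known to all nodes. Thus $\rho=O(\eps^{-1}\log n)$.

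\paragraph{The patterns.}
Let $\chi$ be the coloring from Lemma~\ref{lem:defective}. Write its colors as vectors in $\mathbb F_2^b$, where $2^b=O(\eps^{-2})$. For each $w\in\mathbb F_2^b$, define the \emph{pattern} $x_w$ by
\[
x_w(v)=(-1)^{\langle w,\chi(v)\rangle}.
\]

\begin{lemma}\label{lem:patterns}
For every $X\subseteq V(H)$, some pattern $x_w$ has $\sat_{x_w}(X)\ge \frac12 e(X)-\frac{\eps}{4}\vol(X)$.
\end{lemma}

\begin{proof}
If $\chi(u)\ne\chi(v)$, then $x_w(u)x_w(v)=(-1)^{\langle w,\chi(u)+\chi(v)\rangle}$ takes each of the values $\pm1$ for exactly half of the vectors $w$. So an edge that is not monochromatic is satisfied by exactly half of the patterns, whatever its sign. At most $\frac{\eps}{2}\vol(X)$ edges inside $X$ are monochromatic. The claim follows by averaging over $w$.
\end{proof}

\paragraph{The algorithm.}
Algorithm~\ref{alg:balanced} maintains the set $U$ of unlabeled nodes. A label, once assigned, never changes.

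\begin{algorithm}[ht]
\caption{Locally balanced labeling}\label{alg:balanced}
\begin{algorithmic}[1]
\State Compute $\chi$ and set $U\gets V(H)$.
\For{each $w\in\mathbb F_2^b$, in lexicographic order} \Comment{core phase}
  \State Let $C_w$ be the union of all local $x_w$-cores contained in $U$.
  \State Give each $v\in C_w$ the label $x_w(v)$, and set $U\gets U\setminus C_w$.
\EndFor
\For{$T=\lceil(\ln M)/(3\eps)\rceil+1$ rounds} \Comment{voting phase}
  \State Let $W$ be the set of nodes $v\in U$ with at least $2\alpha\deg(v)$ edges to $V(H)\setminus U$.
  \State Each $v\in W$ picks a label that satisfies at least half of its edges to $V(H)\setminus U$.
  \State Set $U\gets U\setminus W$.
\EndFor
\end{algorithmic}
\end{algorithm}

Let $R$ denote the set $U$ at the end of the core phase.

\begin{lemma}\label{lem:sparse}
Every $X\subseteq R$ satisfies $e(X)\le(1/3-\eps)\vol(X)$.
\end{lemma}

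\begin{proof}
Fix $w$. When $w$ was processed, $X$ was a subset of $U$. Any local $x_w$-core inside $X$ was therefore contained in $C_w$, which is disjoint from $R$. So $X$ contains no nonempty local $x_w$-core, and Theorem~\ref{thm:core} gives $\sat_{x_w}(X)\le(1+\eps)\alpha\vol(X)$. Applying this to the pattern from Lemma~\ref{lem:patterns} and using $\alpha<1/6$, we get
\[
e(X)\le\Bigl(2(1+\eps)\alpha+\frac{\eps}{2}\Bigr)\vol(X)\le(2\alpha+\eps)\vol(X)=\Bigl(\frac13-\eps\Bigr)\vol(X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:voting}
At the end of the voting phase, $U$ is empty.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be the values of $U$ before and after one voting round. Each $v\in X'$ has more than $(1-2\alpha)\deg(v)=(2/3+2\eps)\deg(v)$ edges into $X$. Since $X'\subseteq X\subseteq R$, Lemma~\ref{lem:sparse} yields
\[
(2/3+2\eps)\vol(X')\le 2e(X)\le(2/3-2\eps)\vol(X).
\]
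Thus $\vol(X')\le(1-3\eps)\vol(X)$. After $T$ rounds, $\vol(U)\le M\exp(-3\eps T)<1$. As there are no isolated nodes, $U$ is then empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
By Lemma~\ref{lem:voting}, every node receives a label. Each $C_w$ is a union of $x_w$-cores and hence an $x_w$-core. All of its nodes are labeled according to $x_w$, so each $v\in C_w$ has at least $\alpha\deg(v)$ satisfied edges. A node $v$ labeled in the voting phase satisfies at least half of at least $2\alpha\deg(v)$ edges to nodes labeled earlier. Since labels never change, all of these edges stay satisfied.

To compute $C_w$, every node $z$ collects $B_\rho(z)$, together with the degrees, colors, and membership in $U$ of its nodes. It determines the union of all $x_w$-cores inside $U\cap B_\rho(z)$ and informs the nodes of this union. This takes $O(\rho)$ rounds for each of the $2^b$ patterns. The total runtime is $O(\log^* n+2^b\rho+T)=O(\eps^{-3}\log n)$.
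\end{proof}

\section{Locally Optimal Cuts}\label{sec:optimal}

In this section we prove Theorem~\ref{thm:main}. The graph $G$ has constant maximum degree $\Delta$, and we may assume that $\Delta\geq3$ is an upper bound on its degrees. Let $t(v)=\min\{2,\lceil\deg(v)/2\rceil\}$, and call a node $v$ \emph{content} if it has at least $t(v)$ cut edges. The proof is built around the following structure.

\begin{definition}[Safe forest]
A \emph{safe forest} for a labeling of $G$ is a rooted spanning forest $F$ of $G$ such that
\begin{enumerate}
\item every edge of $F$ is cut, and
\item every root has degree at most $2$ in $G$, or is incident to two cut edges that are not in $F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:forest}
A labeling of $G$ and a safe forest of constant depth for it can be computed deterministically in $O(\log n)$ rounds, and w.h.p.\ in $\poly(\log\log n)$ rounds.
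\end{lemma}

\begin{lemma}\label{lem:repair}
Given a labeling and a safe forest of depth at most $h$ for it, a labeling in which every node is content can be computed deterministically in $O(h+\log^* n)$ rounds.
\end{lemma}

We prove Lemma~\ref{lem:forest} in Sections~\ref{sec:cluster} and~\ref{sec:signs}, and Lemma~\ref{lem:repair} in Section~\ref{sec:repair}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:forest}, and then Lemma~\ref{lem:repair} with $h=O(1)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:optimal} and~\ref{cor:partial}]
The lower bounds follow from Theorem~\ref{thm:lower}, because in each case a solution on a regular graph of the given degree is a $2$-partial $2$-coloring. Theorem~\ref{thm:main} gives the upper bounds in Corollary~\ref{cor:optimal} and the case $k=2$ of Corollary~\ref{cor:partial}. For $k\ge3$ and $d\ge6k-5$, apply Theorem~\ref{thm:balanced} with $\eps=1/(36k)$. The number of cut edges at each node is an integer that is at least
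\[
\Bigl(\frac16-\frac1{36k}\Bigr)(6k-5)>k-\frac56-\frac16=k-1.\qedhere
\]
\end{proof}

\subsection{Clustering the Graph}\label{sec:cluster}

Let $r$ be a sufficiently large even constant that depends only on $\Delta$. Set
\[
\ell=8r+2\qquad\text{and}\qquad D=\Bigl\lceil\frac{2^{r/2}}{2\Delta\ell}\Bigr\rceil.
\]
We choose $r$ so that $D\ge8$. One further requirement on $r$ appears in Section~\ref{sec:signs}.

\paragraph{Step 1: Selecting anchors.}
An \emph{anchor} is either a node of degree at most $2$ or a cycle of even length at most $\ell$. We select a maximal family of pairwise node-disjoint anchors. This is an MIS of the intersection graph of all anchors. That graph has constant degree and can be simulated on $G$ with constant overhead.

Let $G'$ be obtained from $G$ by deleting the nodes of the selected anchors. By maximality:
\begin{enumerate}
\item[(P1)] every node of $G'$ has degree at least $3$ in $G$;
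\item[(P2)] $G'$ contains no even cycle of length at most $\ell$.
\end{enumerate}

\paragraph{Step 2: Forming cells.}
Compute an MIS $I$ of the power graph $(G')^{2r}$, and call its nodes \emph{centers}. The \emph{depth} of a node of $G'$ is its distance in $G'$ from $I$, which is at most $2r$. Each node of positive depth picks as its parent a neighbor in $G'$ whose depth is smaller by one. This partitions $G'$ into trees rooted at the centers, which we call \emph{cells}. Distinct centers are more than $2r$ apart in $G'$. Hence every node within $G'$-distance $r$ of a center belongs to the cell of that center.

\paragraph{Step 3: Forming clusters.}
Each cell that has an edge to a selected anchor picks one such edge, its \emph{link}, and joins that anchor. A selected anchor together with the cells that joined it is an \emph{easy cluster}. Each remaining cell is a \emph{hard cluster}. The clusters partition $V(G)$, and each of them contains at most $\Delta\ell$ cells.

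The \emph{skeleton} of a cluster consists of the tree edges of its cells, their links, and the edges of its anchor if this is a cycle. The skeleton is connected and spans the cluster. It is either a tree or has exactly one cycle, which is even, so it is bipartite. Each cluster $Q$ fixes a labeling $x_Q\colon Q\to\{\pm1\}$ that cuts all edges of its skeleton.

\medskip
The three steps take $O(\log^* n)$ rounds, and all clusters have constant size.

\begin{lemma}\label{lem:hard}
Every hard cluster is adjacent to at least $D$ other clusters.
\end{lemma}

\begin{proof}
Let $Q$ be a hard cluster, with tree $T$ and center $z$. Since $Q$ joined no anchor, every edge of $G$ incident to $Q$ belongs to $G'$. In particular, a node of $Q$ of depth less than $r$ has all of its neighbors in $Q$.

\smallskip
\emph{Chords.} A \emph{chord} is an edge that has both endpoints in $Q$ and is not in $T$. Its \emph{path} is the path in $T$ between its endpoints, which has length at most $4r$. By (P2), a chord and its path form an odd cycle. The depths of adjacent nodes differ by at most one, so the endpoints of a chord must have equal depth. Thus $z$ is incident to no chord, and the path of a chord contains the parent edges of both of its endpoints.

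The paths of two distinct chords are edge-disjoint. Otherwise, being paths in a tree, they would intersect in a subpath with at least one edge. The symmetric difference of the two odd cycles would then be an even cycle of length at most $8r$, contradicting (P2). In particular, every node is incident to at most one chord.

\smallskip
\emph{The tree has many leaves.} By (P1), every node of depth less than $r$ has at least one child. We claim that every node $v$ of depth at most $r-2$ has at least two grandchildren. This is clear if $v$ has at least two children, so suppose that $v$ has a single child $u$. By (P1), $v\ne z$ and $v$ is incident to a chord. The path of this chord contains the parent edge of $v$.

A chord at $u$ would lead to a node of the same depth as $u$, and this node would lie outside the subtree of $v$. The path of that chord would therefore also contain the parent edge of $v$, which is impossible. So $u$ is incident to no chord, and by (P1) it has at least two children. This proves the claim.

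It follows that $T$ has at least $2^{r/2}$ nodes of depth $r$, and hence at least $2^{r/2}$ leaves. A leaf is incident to one edge of $T$ and to at most one chord. By (P1), it has an edge to another cell.

\smallskip
\emph{Few edges lead to the same cell.} Suppose that three edges join $Q$ to one other cell. For two of them, the sum of the depths of the endpoints has the same parity. These two edges, together with the paths between their endpoints in the two trees, form an even cycle in $G'$ of length at most $8r+2$. This contradicts (P2).

Therefore $Q$ is adjacent to at least $2^{r/2}/2$ other cells. Each cluster contains at most $\Delta\ell$ of them, and the lemma follows.
\end{proof}

\subsection{Constructing a Safe Forest}\label{sec:signs}

Define a signed multigraph $H$ whose nodes are the clusters. For each edge $\{u,v\}$ of $G$ with $u\in Q$, $v\in Q'$, and $Q\neq Q'$, put an edge of sign $-x_Q(u)x_{Q'}(v)$ between $Q$ and $Q'$. The multigraph $H$ has at most $n$ nodes and constant maximum degree, and a round on $H$ can be simulated in $O(1)$ rounds on $G$.

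A labeling $s$ of $H$ induces a labeling $x$ of $G$ by
\[
x(v)=s(Q)\,x_Q(v)\qquad\text{for } v\in Q.
\]
The labeling $x$ cuts all skeleton edges. It cuts an edge between two clusters exactly when $s$ satisfies the corresponding edge of $H$.

\begin{lemma}\label{lem:signs}
A labeling $s$ of $H$ in which every hard cluster has at least two satisfied edges can be computed deterministically in $O(\log n)$ rounds, and w.h.p.\ in $\poly(\log\log n)$ rounds.
\end{lemma}

\begin{proof}
For the deterministic bound, apply Theorem~\ref{thm:signed} to $H$ with $\eps=1/42$, so that $\alpha=1/7$. By Lemma~\ref{lem:hard}, a hard cluster has degree at least $D\ge8$. It receives at least $8/7$ satisfied edges, and hence at least two.

For the randomized bound, let the labels $s(Q)$ be independent and uniform. For each hard cluster $Q$, consider the event that $Q$ has fewer than two satisfied edges. By Lemma~\ref{lem:hard}, we can fix $D$ edges from $Q$ to distinct clusters. Conditioned on $s(Q)$, these edges are satisfied independently with probability $1/2$. So the event has probability at most $p=(D+1)2^{-D}$.

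Each cluster has $\Delta^{O(r)}$ nodes. Two events share a variable only if their clusters are within distance $2$ in $H$, so the dependency degree is at most some $d=\Delta^{O(r)}$. Since $D$ grows exponentially in $r$, we have $p(ed)^c<1$ once $r$ is large enough in terms of $\Delta$ and the constant $c$ of Theorem~\ref{thm:lll}. We fix such an $r$ and apply that theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Compute the clustering and the labeling $s$ of Lemma~\ref{lem:signs}, and let $x$ be the induced labeling of $G$. We define $F$ separately in each cluster, using only skeleton edges. All edges of $F$ are then cut, and no edge between clusters belongs to $F$.

In an easy cluster, the roots are the nodes of the anchor. The forest consists of the links and the tree edges of the cells, directed toward the anchor. A root either has degree at most $2$, or is incident to two edges of the anchor cycle, which are cut and are not in $F$.

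In a hard cluster $Q$ with tree $T$, choose two cut edges leaving $Q$. Let $P$ be the path in $T$ between their endpoints in $Q$; it may consist of a single node. The roots are the nodes of $P$. The forest consists of the edges of $T$ that are not on $P$, directed toward $P$. Each root is incident to two edges among the edges of $P$ and the two chosen edges. All of these are cut, and none is in $F$.

Thus $F$ is a safe forest. Its depth is at most $4r+1$, and it is computed from $x$ in $O(1)$ rounds.
\end{proof}

\subsection{Repairing the Labeling}\label{sec:repair}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Compute a proper $(\Delta+1)$-coloring of $G$. Every node gets one \emph{turn}, in which it flips its label if it is not content. Turns are ordered by decreasing depth in $F$, and within one depth by color. This takes $O(h+\log^* n)$ rounds. Nodes that act simultaneously are not adjacent, so we may analyze the turns one at a time. We claim:
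\begin{quote}
$(*)$ When a node $v$ flips, it has no cut edge other than its parent edge in $F$, and after the flip it is content.
\end{quote}

We prove $(*)$ by induction over the turns. Consider a node $v$ that is not content at its turn. By the induction hypothesis, the only cut edges destroyed so far were parent edges of nodes that have already had their turn. So the parent edge of $v$, if it exists, is still cut. So are all edges outside $F$ that were cut initially.

Suppose first that $v$ is not a root. It has fewer than $t(v)\le2$ cut edges, and its parent edge is one of them. Hence this is its only cut edge and $t(v)=2$, which means that $\deg(v)\ge3$. After the flip, $v$ has $\deg(v)-1\ge2$ cut edges.

Suppose now that $v$ is a root. If it initially had two cut edges outside $F$, it would still be content. Since $F$ is safe, it follows that $\deg(v)\le2$, and so $t(v)\le1$. Thus $v$ has no cut edge, and after the flip all of its edges are cut. This proves $(*)$.

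Every node $v$ is therefore content immediately after its turn. By $(*)$, a later flip of a node $u$ can destroy a cut edge at $v$ only if $u$ is a child of $v$. All children of $v$ have their turns before $v$, so $v$ remains content until the end.
\end{proof}

\end{document}
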